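\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Ua}{U}
\DeclareMathOperator{\ua}{u}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\Ta}{T}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
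\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}

\title{The isomorphism problem for enveloping algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth affine variety over an algebraically closed field of characteristic zero, and let $\Vect(X)$ be its Lie algebra of vector fields. We solve the isomorphism problem for the enveloping algebra of $\Vect(X)$, in every dimension: if $\g$ is any Lie algebra with $\Ua(\g)\cong\Ua(\Vect(X))$, then $\g\cong\Vect(X)$. The same conclusion holds if the two enveloping algebras are only Morita equivalent. Consequently, $X$ is determined by the linear category of representations of $\Vect(X)$, without its tensor product.

We recover the Lie algebra modulo $p$ from a Poisson bracket on the center of the enveloping algebra. The main steps are to show that the reductions of the unknown Lie algebra $\g$ are forced to be restricted and centerless, and to bound the resulting isomorphisms independently of $p$.
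\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, a Lie algebra $\g$ is the space of primitive elements of the Hopf algebra $\Ua(\g)$. The \emph{isomorphism problem} asks whether $\g$ is still determined when the coproduct is forgotten, that is, whether an isomorphism of associative algebras $\Ua(\g)\cong\Ua(\h)$ forces $\g\cong\h$; see \cite{Bergman,RU}. There are counterexamples in positive characteristic \cite{RU}. In characteristic zero, the positive results include those of Malcolmson \cite{Malcolmson} for three-dimensional simple Lie algebras, of Riley and Usefi \cite{RU} for free Lie algebras, of Tikaradze \cite{Tikaradze} for a class of finite-dimensional Frobenius Lie algebras, and of Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} for nilpotent Lie algebras.

Geometry has a reconstruction problem of its own. Shanks and Pursell \cite{SP} showed that a smooth manifold is determined by its Lie algebra of compactly supported vector fields. By work of Grabowski \cite{Grabowski} and Siebert \cite{Siebert}, a normal affine variety $X$ is likewise determined by the Lie algebra $\Vect(X)=\Der\mathcal{O}(X)$. For smooth $X$ of positive dimension, this Lie algebra is infinite-dimensional and simple \cite{Siebert,BF18}. The family includes the Witt algebra, the Krichever--Novikov algebras and the Cartan type algebras $W_n$.

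In this paper, we solve the isomorphism problem for this whole family. Throughout, $\kk$ is an algebraically closed field of characteristic zero and varieties are irreducible.

\begin{theorem}[Theorem~\ref{theo:main}]\label{theo:intro}
Let $X$ be a smooth affine variety of positive dimension over $\kk$, and let $\g$ be any Lie algebra over $\kk$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\g\cong\Vect(X)$ as Lie algebras.
\item $\Ua(\g)\cong\Ua(\Vect(X))$ as associative $\kk$-algebras.
\item The categories of all representations of $\g$ and of $\Vect(X)$ are equivalent as $\kk$-linear categories.
\end{enumerate}
\end{theorem}

Nothing is assumed about $\g$. In particular, it is not assumed to consist of vector fields. Taking $\g=\Vect(Y)$ and applying the theorem of Grabowski and Siebert, we obtain a categorical form of their result.

\begin{corollary}\label{cor:intro}
Let $X$ be as above and let $Y$ be a normal affine variety. If $\Ua(\Vect(X))$ and $\Ua(\Vect(Y))$ are isomorphic, or Morita equivalent over $\kk$, then $X\cong Y$.
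\end{corollary}

The usual invariants say little about $\Ua(\Vect(X))$. Its augmentation ideal is idempotent, its finite-dimensional representations are trivial, and its Gelfand--Kirillov dimension is infinite. Already for the Witt algebra it is not Noetherian \cite{SW}. Nor can one hope to characterize the subspace $\Vect(X)$ inside the ring. For example, on the affine line the element $\partial^2\in\Ua(\kk[t]\partial)$ is locally ad-nilpotent, and the automorphism $\exp\ad(\partial^2)$ sends $t\partial$ to $t\partial+2\partial^2$.

Let us describe the proof. After reduction modulo $p$, the enveloping algebra of $L=\Vect(X)$ acquires a large center $Z$, and commutators divided by $p$ give a Poisson bracket on $Z$. The cotangent Lie algebra of $Z$ at the augmentation is the reduction of $L$. This bracket was computed for Lie algebras of algebraic groups by Kac and Radul \cite{KR}. Reduction modulo large primes was applied to Weyl algebras by Tsuchimoto \cite{Tsuchimoto} and by Belov-Kanel and Kontsevich \cite{BK}. The use of the cotangent Lie algebra in the isomorphism problem is due to Tikaradze \cite{Tikaradze}, whose work on finite-dimensional algebraic Lie algebras is the closest to ours.

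Two new difficulties arise in our setting. First, we know nothing about the reduction of $\g$, so there is no evident relation between $\g$ and $Z$. We prove that $Z$ is a Hopf subalgebra for the coproduct coming from $\g$, and then that the reduction of $\g$ is restricted and centerless (Theorem~\ref{theo:modp}). Second, isomorphisms modulo $p$ between infinite-dimensional Lie algebras need not come from characteristic zero, as their complexity may increase with $p$. We bound the isomorphisms using the coproduct, and their inverses using growth (Proposition~\ref{prop:uniform}).

Section~\ref{sec:background} collects facts on growth and on enveloping algebras in characteristic $p$. Section~\ref{sec:vector} establishes the properties of the reductions of $\Vect(X)$ that we need. Section~\ref{sec:modp} constructs the isomorphism modulo $p$. Section~\ref{sec:lift} returns to characteristic zero, and Section~\ref{sec:questions} lists some questions.

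\section{Background}\label{sec:background}

In this section, we fix notation and prove several general lemmas. The \emph{degree} and the \emph{symbol} of an element of an enveloping algebra always refer to the PBW filtration. A subscript $+$ denotes an augmentation ideal. We use \cite{MR} for standard facts on Morita equivalence and quotient rings.

\subsection{Word filtrations and growth}

Let $\h$ be a Lie algebra with a chosen finite generating set. We write $\h(n)$ for the span of the Lie monomials of length at most $n$ in the generators. Similarly, for an associative algebra $\Lambda$ with chosen generators, $\Lambda(n)$ is the span of the words of length at most $n$.

Over a field, choose an ordered basis of $\h$ containing a basis of each $\h(n)$. The \emph{weight} $\wt b$ of a basis element $b$ is the least $n$ with $b\in\h(n)$. By the PBW theorem, the ordered monomials of total weight at most $n$ form a basis of $\Ua(\h)(n)$. Estimates of the following kind go back to Smith \cite{Smith}.

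\begin{lemma}\label{lem:growth}
Let $\h$ be a finitely generated Lie algebra over a field.
\begin{enumerate}[(1)]
\item Suppose that $\gamma>0$ and $\dim\h(n)\le cn^\gamma$ for all $n\ge1$. Then $\log\dim\Ua(\h)(n)\le c'n^{\gamma/(\gamma+1)}$ for all $n\geq 1$, where $c'$ depends only on $c$ and $\gamma$.
\item If $m=\dim\h(n)$, then $\dim\Ua(\h)(nm)\ge2^m$. If $\h$ is restricted, the same holds for the restricted enveloping algebra $\ua(\h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau>0$ we have
\[
f(\tau):=\sum_b e^{-\tau\wt b}=\tau\int_0^\infty\dim\h(\lfloor s\rfloor)\,e^{-\tau s}\,ds\le c\,\Gamma(\gamma+1)\tau^{-\gamma}.
\]
Therefore
\[
\dim\Ua(\h)(n)\le e^{n\tau}\prod_b(1-e^{-\tau\wt b})^{-1}=\exp\Bigl(n\tau+\sum_{j\ge1}\frac{f(j\tau)}{j}\Bigr),
\]
and (1) follows on taking $\tau=n^{-1/(\gamma+1)}$. For (2), use the squarefree ordered monomials in a basis of $\h(n)$.
\end{proof}

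An idempotent is \emph{full} if it generates the unit ideal as a two-sided ideal. If $e\in M_N(\Lambda)$ is full, then $z\mapsto ze$ identifies the center of $\Lambda$ with that of $eM_N(\Lambda)e$. Moreover, $I\mapsto eM_N(I)e$ is a bijection between their ideals which preserves products.

\begin{lemma}\label{lem:corner}
Let $\Lambda$ be a finitely generated algebra over a commutative ring, let $e\in M_N(\Lambda)$ be a full idempotent, and let $H=eM_N(\Lambda)e$. Then $H$ is finitely generated. For any choice of finite generating sets, there is an integer $c$ such that
\[
H(n)\subseteq M_N(\Lambda(cn)),\qquad eM_N(\Lambda(n))e\subseteq H(cn)\qquad(n\ge1).
\]
Over a field, we may also arrange that $\dim\Lambda(n)\le c\dim H(cn)$.
\end{lemma}

\begin{proof}
Write $1=\sum_i\alpha_ie\beta_i$. Let $w$ be a word in the matrix units and the generators of $\Lambda$. Inserting this expression for $1$ between consecutive letters writes $ewe$ as a sum of words of the same length in a fixed finite subset of $H$. This gives finite generation and the second inclusion, and the first inclusion is clear. The last claim follows from $\lambda=\sum_{i,j}\alpha_i(e\beta_i\lambda\alpha_je)\beta_j$.
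\end{proof}

\subsection{Enveloping algebras in characteristic $p$}

From now on $p$ is an odd prime. Let $\h$ be a Lie algebra over $\FF$ with an ordered basis. The primitive elements of $\Ua(\h)$ form a restricted Lie algebra $P(\h)$. It has basis $\{b^{p^i}\}$, where $b$ runs over the basis of $\h$ and $i\ge0$. We have
\[
[P(\h),P(\h)]\subseteq\h,\qquad\Ua(\h)=\ua(P(\h)),\qquad (x+y)^p-x^p-y^p\in\h\quad(x,y\in\h).
\]
For any restricted Lie algebra $\mf{q}$, the primitive elements of $\ua(\mf{q})$ are exactly $\mf{q}$, and $\gr\ua(\mf{q})$ is the truncated symmetric algebra $\Ta(\mf{q})=\Sa(\mf{q})/(x^p:x\in\mf{q})$. See \cite[Chapter V]{Jacobson} and \cite[Section 6]{MM}.

The next lemma combines known facts about finite adjoint orbits \cite{BP,KLNY} and Hopf subalgebras \cite{MM}. We include the proofs.

\begin{lemma}\label{lem:finite}
Let $E$ be the sum of the finite-dimensional submodules of $\Ua(\h)$ under the adjoint action.
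\begin{enumerate}[(1)]
\item $E=\ua(E\cap P(\h))$. In particular, there is a left $E$-linear projection $\Ua(\h)\to E$.
\item Suppose that $\h$ has no nonzero finite-dimensional ideal. Then the symbol of each element of $E$ is a $p$-th power in $\Sa(\h)$. If $\h$ is also restricted, the center of $\ua(\h)$ is $\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a finite-dimensional submodule of a tensor product $M_1\otimes M_2$ of $\h$-modules, and let $M_i'\subseteq M_i$ be the smallest subspaces with $V\subseteq M_1'\otimes M_2'$. They are finite-dimensional. They are also submodules, since
\[
(x\otimes1)v=x\cdot v-(1\otimes x)v\in M_1'\otimes M_2\qquad(x\in\h,\ v\in V),
\]
and symmetrically.

(1) The coproduct $\Delta$ is $\h$-equivariant, so this observation gives $\Delta(E)\subseteq E\otimes E$. Also $E$ is a subalgebra, and $C=E\cap P(\h)$ is a restricted ideal of $P(\h)$. Let $\pi:\Ua(\h)\to\ua(P(\h)/C)$ be the quotient map.

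Suppose that $z\in E_+\setminus\ua(C)$ has least possible degree. Then
\[
\Delta z-z\otimes1-1\otimes z\in\ua(C)_+\otimes\ua(C)_+ .
\]
Thus $\pi(z)$ is primitive, say $\pi(z)=\pi(y)$ with $y\in P(\h)$, and $w=z-y$ satisfies $(1\otimes\pi)\Delta w=w\otimes1$. Expand $w$ in restricted monomials in a basis of a complement to $C$, with coefficients in $\ua(C)$. If a longest monomial occurring had positive length, it would contribute a term to $(1\otimes\pi)\Delta w-w\otimes 1$ that cannot cancel. So $w\in\ua(C)$. Then $y\in C$ and $z\in\ua(C)$, a contradiction. The projection exists by the restricted PBW theorem.

(2) The differential $\mathrm{d}:\Sa(\h)\to\Sa(\h)\otimes\h$ is equivariant. By the observation, it kills every finite-dimensional submodule. Its kernel consists of the $p$-th powers. The same argument applies to $\mathrm{d}:\Ta(\h)\to\Ta(\h)\otimes\h$, whose kernel is $\FF$.
\end{proof}

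\subsection{The Poisson bracket on the center}

Let $\widetilde H$ be a torsion-free $\Zp$-algebra, let $H=\widetilde H/p\widetilde H$, and let $Z$ be the center of $H$. A lift $\tilde z$ of $z\in Z$ defines a derivation
\[
D_z(h)=p^{-1}[\tilde z,\tilde h]\bmod p
\]
of $H$. Changing the lift changes $D_z$ by an inner derivation. Hence $\{z,z'\}=D_z(z')$ is well defined on $Z$, and it is a Poisson bracket. If $\widetilde H$ has an augmentation to $\Zp$, then $\{Z,Z\}\subseteq Z_+$, so $Z_+/Z_+^2$ is a Lie algebra.

\begin{notation}\label{not:C}
Let $\tilde\h$ be a Lie algebra which is free as a $\Zp$-module, and let $\h=\tilde\h/p\tilde\h$. Let $C$ be the space of central primitive elements of $\Ua(\h)$, and let $C_1\subseteq C$ consist of those of degree at most $p$. Each element of $C_1$ is uniquely of the form $x^p-x'$ with $x,x'\in\h$, and then $\ad x'=(\ad x)^p$. Define a linear map
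\[
\sigma:C_1\to\h,\qquad x^p-x'\mapsto x .
\]
Its kernel is the center of $\h$.
\end{notation}

The second assertion below extends the computation in \cite{KR}.

\begin{lemma}\label{lem:bracket}
We have $\{C,C\}\subseteq C_1$. For $z,z'\in C_1$, we have $\sigma\{z,z'\}=-[\sigma z,\sigma z']$.
\end{lemma}

\begin{proof}
Let $z,z'\in C$. Their lifts satisfy $\Delta\tilde z=\tilde z\otimes1+1\otimes\tilde z+pr$ and $\Delta\tilde z'=\tilde z'\otimes1+1\otimes\tilde z'+pr'$. Since $z$ and $z'$ are central, $r$ and $r'$ do not contribute to $[\Delta\tilde z,\Delta\tilde z']$ modulo $p^2$. Hence $\{z,z'\}\in C$.

Let $G$ be the span of the products of at most $p$ elements of $P(\h)$ in which at least one factor lies in $\h$. It is stable under $\ad\h$. Lift $z$ to a linear combination of elements $\tilde b^{p^i}$, and use
\begin{equation}\label{eq:binomial}
[x^q,w]=\sum_{j=1}^q\binom qj\bigl((\ad x)^jw\bigr)x^{q-j}.
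\end{equation}
For $q=p^i$ and $0<j<q$, the binomial coefficient is divisible by $p$, and it is divisible by $p^2$ unless $p^{i-1}\mid j$. For $w\in\tilde\h$, the terms of $[\tilde z,w]$ with $j=q$ add up to an element of $\tilde\h$, which lies in $p\tilde\h$ because $z$ is central. Therefore $D_z(\h)\subseteq G$. Any derivation $D$ satisfies
\begin{equation}\label{eq:derpower}
D(y^{p^i})=(\ad y)^{p^i-1}(Dy),
\end{equation}
so $\{z,z'\}\in G$.

Since $[P(\h),P(\h)]\subseteq\h$, reordering factors shows that $G$ is spanned by ordered monomials whose degree is a sum of at most $p$ powers of $p$, one of which is $1$. Such a sum is never $p^i$ with $i\ge2$. Thus the elements of $G\cap P(\h)$ have degree at most $p$, which proves the first claim.

Now let $z=x^p-x'$ and $z'=y^p-y'$, and use the lift $\tilde x^p-\tilde x'$. By \eqref{eq:binomial}, for $w\in\h$ we have $D_z(w)\equiv[x,w]x^{p-1}$ modulo terms of degree less than $p$. Let $\theta$ be the derivation $\ad y$ of $\Sa(\h)$. By \eqref{eq:derpower}, the image of $\{z,z'\}$ in $\Sa^p(\h)$ is
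\[
-\theta^{p-1}(x^{p-1}\theta x)+x^{p-1}\theta^px .
\]
This equals $(\theta x)^p=[y,x]^p$ by an identity of Hochschild \cite{Hochschild}, which finishes the proof.

To check that identity, work in $\mathbb Z[x,\theta x,\theta^2x,\dots]$. Expand $\theta^p(x^p)=p\,\theta^{p-1}(x^{p-1}\theta x)$ by the Leibniz rule, and group the terms under cyclic permutation of the $p$ factors. Modulo $p^2$, only $p\,x^{p-1}\theta^px+p!\,(\theta x)^p$ remains.
\end{proof}

\section{Vector fields modulo $p$}\label{sec:vector}

Fix a smooth affine variety $X$ of dimension $d\ge1$. In this section, we choose an integral form of $\Vect(X)$ and study its reductions, keeping all estimates independent of the prime.

\subsection{An integral form}

By Noether normalization, $\mathcal O(X)$ is finite over a polynomial ring in $d$ variables. It is projective over this ring because $X$ is smooth, and the trace form is generically nondegenerate. Spreading out gives the following data.

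\begin{notation}\label{not:model}
Let $R\subseteq\kk$ be a finitely generated subring containing $\frac12$, and let $A_R$ be a smooth $R$-algebra with $A_R\otimes_R\kk=\mathcal O(X)$, such that:
\begin{enumerate}[(1)]
\item all fibers of $A_R$ are geometrically integral of dimension $d$;
\item $A_R$ is finitely generated and projective over a subring $B_R=R[t_1,\dots,t_d]$, so there are finitely many $q_i\in A_R$ and $B_R$-linear maps $\lambda_i:A_R\to B_R$ with $h=\sum_i\lambda_i(h)q_i$ for all $h$;
\item there are $a_i\in A_R$ and $g\in B_R$ with $g\lambda_i(h)=\Tr(a_ih)$ for all $h$, and some coefficient of $g$ is a unit of $R$.
\end{enumerate}
Choose algebra generators $x_1,\dots,x_m$ of $A_R$ which include the $t_i$ and the $q_i$. Put $L_R=\Der_RA_R$. This module is projective over $A_R$, hence over $R$, and its formation commutes with base change. Since the $\mathrm dx_j$ generate the projective module of differentials, there are $\part_1,\dots,\part_m\in L_R$ such that
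\begin{equation}\label{eq:frame}
w=\sum_jw(x_j)\partial_j\qquad\text{for all }w\in L_R .
\end{equation}
All of this persists when $R$ is enlarged.
\end{notation}

The operators in the next lemma are versions of the differentiators of Billig and Futorny \cite{BF16}.

\begin{lemma}\label{lem:theta}
For $u,v\in L_R$ and $f,a,b\in A_R$, the operator
\[
\Theta=\ad(fabv)\ad(u)-\ad(fav)\ad(bu)-\ad(fbv)\ad(au)+\ad(fv)\ad(abu)
\]
is given by
\begin{equation}\label{eq:theta}
\Theta(w)=-f\,w(b)\bigl(v(a)u+u(a)v\bigr)-f\,w(a)\bigl(v(b)u+u(b)v\bigr).
\end{equation}
Every $A_R$-linear endomorphism of $L_R$ is a finite sum of such operators. Both statements remain true after base change.
\end{lemma}

\begin{proof}
For functions $r$ and $s$, we have
\begin{align*}
[rv,[su,w]]={}&rs[v,[u,w]]+r\,v(s)[u,w]-r\,w(s)[v,u]-s\,[u,w](r)\,v\\
&-r\,v(w(s))\,u+u(r)w(s)\,v .
\end{align*}
Sum this over the four terms of $\sum r\otimes s=fab\otimes1-fa\otimes b-fb\otimes a+f\otimes ab$. The first line contributes $0$, and the second gives \eqref{eq:theta}.

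The right side of \eqref{eq:theta} is $A_R$-linear in each of $f$, $u$, $v$, $\mathrm da$, $\mathrm db$ and $w$. For $u=v$ and $a=b$ it is $-4f\,v(a)w(a)v$. So the image of the span of these operators in each fiber of $\End_{A_R}(L_R)$ contains all idempotents of rank one. Such idempotents span the matrix algebra, and Nakayama's lemma applies.
\end{proof}

Use the lemma to express multiplication by each $x_j$. Let $\Sigma\subseteq L_R$ be the finite set consisting of the $\partial_j$ and of all vector fields whose adjoint operators occur in these expressions. Filter $L_R$ using $\Sigma$, and filter $A_R$ using the $x_j$. Then
\begin{equation}\label{eq:multiply}
x_jL_R(n)\subseteq L_R(n+2),\qquad A_R(n)\partial_j\subseteq L_R(2n+1).
\end{equation}
In particular, $\Sigma$ generates $L_R$ as a Lie algebra over $R$. (For finite generation over a field, see also \cite{Bouaziz}.)

\subsection{Properties of the reductions}

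For the rest of this section, fix a homomorphism $R\to\FF$, and write $A$, $B$ and $L$ for the resulting reductions. Thus $A$ is a domain and $L=\Der A$ is a restricted Lie algebra. A \emph{constant} is a positive integer that does not depend on $p$ or on the homomorphism.

\begin{proposition}\label{prop:reduction}
The Lie algebra $L$ has the following properties.
\begin{enumerate}[(1)]
\item There is a constant $c$ such that $c^{-1}n^d\le\dim L(n)\le cn^d$ for all $n\ge1$, and $v^{[p]}\in L(cp)$ for all $v\in\Sigma$.
\item $L$ is perfect, and $[w,L]$ is infinite-dimensional for all nonzero $w\in L$.
\item If $J$ is a nonzero ideal of $L$, then $\dim(L/J)(n)=O(n^{d-1})$.
\item $L$ is generated as a Lie algebra by elements $v$ with $v^{[p]}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There is a constant $c_0$ such that each $v\in\Sigma$ maps $A(n)$ into $A(n+c_0)$, and $A(n)\subseteq\sum_iB(c_0n)q_i$ for $n\geq1$. By \eqref{eq:frame},
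\[
L(n)\subseteq\sum_jA(c_0n+1)\partial_j,\qquad v^{[p]}\in\sum_jA(c_0p+1)\partial_j .
\]
The upper bound follows. The other two claims follow from \eqref{eq:multiply}, because $B(n)\subseteq A(n)$ and $L$ is a nonzero torsion-free $A$-module.

(2) Lemma~\ref{lem:theta}, applied to the identity operator, shows that $L$ is perfect and centerless. Hence $[w,L]$ is a nonzero torsion-free module over the infinite-dimensional ring $A^p$.

(3) Choose $w\in J$ and $j$ with $h=w(x_j)\neq0$. By Lemma~\ref{lem:theta}, $J$ is stable under each operator $w'\mapsto w'(x_j)u$, where $u\in L$. So $hL\subseteq J$. The ring $A/hA$ has Krull dimension at most $d-1$, and the claim follows from the description of $L(n)$ above.

(4) The Lie subalgebra generated by these elements is an $A^p$-submodule of $L$. Denominators can be cleared by $p$-th powers, so we may work on a principal open set with \'etale coordinates $s_1,\dots,s_d$. There, $L$ is spanned over $A^p$ by the fields $s^\alpha\,\partial/\partial s_i$ with $0\le\alpha_j<p$.

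For any $\alpha$, the $p$-th power of $s^\alpha\,\partial/\partial s_i$ kills $s_j$ for $j\ne i$. It sends $s_i$ to a multiple of $\prod_{l=0}^{p-1}(1+l(\alpha_i-1))$, so it vanishes if $\alpha_i\not\equiv1\pmod p$. If $\alpha_i=1$, we use $2s^\alpha\,\partial/\partial s_i=[\partial/\partial s_i,\,s_is^\alpha\,\partial/\partial s_i]$.
\end{proof}

We next determine the center of $\Ua(L)$. The argument for primeness is an instance of the methods of Bergen and Passman \cite{BP}.

\begin{proposition}\label{prop:center}
Put $\xi(v)=v^p-v^{[p]}$ for $v\in L$.
\begin{enumerate}[(1)]
\item The center $Z$ of $\Ua(L)$ is the symmetric algebra on $\xi(L)$, and $\Ua(L)$ is a free $Z$-module.
\item The algebra $\Ua(L)/Z_+\Ua(L)=\ua(L)$ is prime, and its center is $\FF$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduction}(2), $L$ has no nonzero finite-dimensional ideal. So Lemma~\ref{lem:finite}(2) gives the center of $\ua(L)$, and shows that the symbol of each element of $Z$ is a $p$-th power. Each $\xi(v)$ is central with symbol $v^p$, and $\xi$ is linear. Part (1) follows by induction on degree and the PBW theorem.

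Let $I$ and $I'$ be nonzero ideals of $\ua(L)$. It suffices to prove that $(\gr I)(\gr I')\neq0$ in $\Ta(L)$. Choose nonzero homogeneous elements $a\in\gr I$ and $a'\in\gr I'$, and a finite-dimensional subspace $V\subseteq L$ with $a,a'\in\Ta(V)$. After replacing $a'$ by a multiple, we may assume that it spans the socle of $\Ta(V)$. Its annihilator in $\Ta(L)$ is then $V\Ta(L)$.

Let $n=\deg a$. We choose $w_1,\dots,w_n\in L$ successively so that each $\ad w_i$ is injective on $V$ and the sum $V+\sum_i[w_i,V]$ is direct. To see that this is possible, let $V'\subseteq L$ be finite-dimensional. For each of the finitely many nonzero $v\in V$, the subspace $\{w:[w,v]\in V'\}$ has infinite codimension, and finitely many such subspaces cannot cover $L$.

Expand $\ad w_1\cdots\ad w_n(a)\in\gr I$ by the Leibniz rule. Modulo $V\Ta(L)$, the only surviving terms are those in which each factor is differentiated exactly once. Their sum is the symmetrization of $a$ in
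\[
[w_1,V]\cdots[w_n,V]\cong V^{\otimes n}.
\]
It is nonzero because all exponents in $a$ are less than $p$. So this element of $\gr I$ does not annihilate $a'$.
\end{proof}

Finally, we show that adding a complicated vector field to the generating set can be detected from growth.

\begin{proposition}\label{prop:pole}
For every constant $c_1$ there is a constant $c_2$ with the following property. Let $y\in L$, and let $L'(n)$ be the word filtration of $L$ defined by $\Sigma\cup\{y\}$. If $\dim L'(n)\le c_1n^d$ for all $n\ge1$, then $y\in L(c_2)$.
\end{proposition}

\begin{proof}
Fix $j$ and put $h=y(x_j)$. By \eqref{eq:frame} and \eqref{eq:multiply}, it is enough to show that $h\in A(c)$ for a constant $c$. We may assume that $h\neq0$.

For any fixed $u\in L_R$, Lemma~\ref{lem:theta} applies over $R$ to the operator $w\mapsto w(x_j)u$. Hence $hu\in L'(c_u)$ for a constant $c_u$. Now write the identity of $L_R$ as a sum of operators $\Theta$, and replace $f$ by $hf$ in each of them. By \eqref{eq:theta}, the result is multiplication by $h$. It involves only the fields $u$ and $hu$, for $u$ in a fixed finite subset of $L_R$. Therefore $hL'(n)\subseteq L'(n+c_3)$ for a constant $c_3$. Applying this and the first inclusion of \eqref{eq:multiply}, which also holds for $L'$, to a nonzero $\partial_i$ gives a constant $c_4$ with
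\begin{equation}\label{eq:volume}
\dim\sum_{l=0}^nh^lB(n)\le c_4n^d\qquad(n\ge1).
\end{equation}

The degree function on $\FF(t_1,\dots,t_d)$ is the negative of a valuation. Let $\omega$ be any extension of it to the fraction field of $A$. Suppose that $1\le n<\omega(h)$. On the nonzero elements of $h^lB(n)$, the values of $\omega$ lie in $[\,l\omega(h),\,l\omega(h)+n\,]$. These intervals are disjoint, so the sum in \eqref{eq:volume} is direct. Thus $(n+1)n^d/d!\le c_4n^d$, and it follows that $\omega(h)\le d!\,c_4+1$.

Each $a_i$ satisfies a fixed monic equation over $B_R$, so $\omega(a_i)$ is also bounded by a constant. These bounds hold for every $\omega$, and $\Tr(a_ih)$ is a sum of conjugates of $a_ih$. Hence $\deg\Tr(a_ih)$ is bounded by a constant. Since $g\ne0$ in $B$, so is $\deg\lambda_i(h)$. The formula $h=\sum_i\lambda_i(h)q_i$ finishes the proof.
\end{proof}

\section{The isomorphism modulo $p$}\label{sec:modp}

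In this section, we identify an unknown Lie algebra in characteristic $p$ from a Morita equivalence defined over $\Zp$.

\begin{assumption}\label{ass:modp}
Fix a homomorphism $R\to\Zp$, and put $\widetilde U=\Ua(L_R\otimes_R\Zp)$. Suppose that we are given a full idempotent $\tilde e\in M_N(\widetilde U)$ and an identification
\[
\tilde eM_N(\widetilde U)\tilde e=\Ua(\tilde\g),
\]
where $\tilde\g$ is a Lie algebra which is free over $\Zp$ and is contained in $M_N(\widetilde U_+)$. In this section only, $\g$ denotes $\tilde\g/p\tilde\g$. We write $U=\Ua(L)$ and $H=eM_N(U)e=\Ua(\g)$ for the reductions of the two algebras.
\end{assumption}

We identify the center $Z$ of $U$ with that of $H$. The two Poisson brackets on $Z$ agree. Indeed, $\tilde e\tilde z\tilde e$ lifts $ze$, and both $\tilde e\tilde z(1-\tilde e)$ and $(1-\tilde e)\tilde z'\tilde e$ are divisible by $p$, so
\[
[\tilde e\tilde z\tilde e,\tilde e\tilde z'\tilde e]\equiv\tilde e[\tilde z,\tilde z']\tilde e\pmod{p^2}.
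\]
The proper ideal $eM_N(U_+)e$ contains $\g$, so it equals $H_+$. Hence the two meanings of $Z_+$ also agree.

Put $\overline H=H/Z_+H=eM_N(\ua(L))e$. By Propositions~\ref{prop:reduction} and~\ref{prop:center} and Lemma~\ref{lem:bracket}, we have the following facts.
\begin{enumerate}[(F1)]
\item $\overline H$ is prime with center $\FF$, and $\bigcap_jZ_+^jH=0$.
\item $\g$ is perfect, since $U_+^2=U_+$ implies $H_+^2=H_+$.
\item $\xi$ induces a linear isomorphism $L\to Z_+/Z_+^2$, and $\{\xi(v),\xi(w)\}=-\xi([v,w])$. In particular, $Z_+/Z_+^2$ is a perfect Lie algebra.
\end{enumerate}
From now on, degrees in $H$ and the symbols $C$, $C_1$ and $\sigma$ of Notation~\ref{not:C} refer to $\g$.

\subsection{The center is a Hopf subalgebra}

\begin{lemma}\label{lem:noideal}
The image $\overline\g$ of $\g$ in $\overline H$ has no nonzero finite-dimensional ideal.
\end{lemma}

\begin{proof}
Let $\mf a$ be a finite-dimensional ideal, and let $a\in\mf a$. The operator $\ad a$ on $\overline\g$ has finite rank, so the operators $(\ad a)^{p^i}$ are linearly dependent. Thus a nontrivial linear combination of the $a^{p^i}$ is central in $\overline H$, and so is a scalar. Hence each element of $\mf a$ is algebraic. By the PBW theorem, the unital subalgebra $\Lambda\subseteq\overline H$ generated by $\mf a$ is finite-dimensional.

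The algebra $\Lambda$ is stable under $\ad\overline\g$. If $I$ is a stable ideal of $\Lambda$, then $I\overline H=\overline HI$. Since $\overline H$ is prime, $\Lambda$ has no nonzero nilpotent stable ideal.

The augmentation defines a factor $\FF$ of $\Lambda/\rad\Lambda$. Lift the corresponding central idempotent to an idempotent $f\in\Lambda$. For any derivation $D$ of $\Lambda$, we have $Df=[[Df,f],f]$. So $D$ differs by an inner derivation from one that kills $f$. It follows that the ideal generated by $f\Lambda(1-f)$ and $(1-f)\Lambda f$ is stable. It lies in $\rad\Lambda$, so it is zero.

Thus $f$ is central in $\Lambda$ and is killed by all derivations of $\Lambda$. Hence it is central in $\overline H$, and $f=1$. Now $\Lambda_+=\rad\Lambda$ is a nilpotent stable ideal containing $\mf a$, so $\mf a=0$.
\end{proof}

\begin{proposition}\label{prop:hopf}
We have $Z=\ua(C)$.
\end{proposition}

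\begin{proof}
Let $E$ be the sum of the finite-dimensional $\ad\g$-submodules of $H$. It contains $Z$, and by Lemma~\ref{lem:finite}(1) it suffices to show that $E=Z$.

Let $V$ be such a submodule, and let $V'$ be its image in $\Ua(\overline\g)$. By Lemmas~\ref{lem:noideal} and~\ref{lem:finite}(2), the symbols of the elements of $V'$ are $p$-th powers. So $\ad\g$ strictly lowers degree on $V'$, and $\g$ acts on $V'$ through a nilpotent Lie algebra. By (F2), it acts trivially. The map $H\to\overline H$ factors through $\Ua(\overline\g)$, so the image of $V$ in $\overline H$ is central. Therefore
\[
E\subseteq\FF+Z_+H .
\]
Applying the projection of Lemma~\ref{lem:finite}(1) gives $E=\FF+Z_+E$. By iteration, $E\subseteq Z+Z_+^jH$ for all $j$. Thus $[E,H]\subseteq\bigcap_jZ_+^jH=0$.
\end{proof}

\subsection{The unknown Lie algebra is restricted}

Let $\z$ be the center of $\g$, and write $C^p=\{z^p:z\in C\}$ and $\z^p=\{z^p:z\in\z\}$. Proposition~\ref{prop:hopf} gives $Z_+/Z_+^2=C/C^p$. This Lie algebra is perfect, and $\{C,C\}\subseteq C_1$ by Lemma~\ref{lem:bracket}. Hence $C=C_1+C^p$. Since $\deg z^p=p\deg z$, induction on degree shows that $C_1$ generates the algebra $Z$. For the same reason, $C_1\cap C^p=\z^p$. Therefore
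\begin{equation}\label{eq:cotangent}
Z_+/Z_+^2=C_1/\z^p .
\end{equation}

\begin{proposition}\label{prop:restricted}
The map $\sigma:C_1\to\g$ is surjective.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bracket}, $\mf r=\sigma(C_1)$ is a Lie subalgebra. Let $\mf s$ be the span of $\mf r$ and of all $x'$ such that $x^p-x'\in C_1$ for some $x$. If $x^p-x'$ and $y^p-y'$ lie in $C_1$, then
\[
[x',y]=(\ad x)^py\in\mf r,\qquad[x',y']=-(\ad x)^{p-1}(\ad y)^px\in\mf r .
\]
So $\mf s$ is a subalgebra with $[\mf s,\mf s]\subseteq\mf r$. As $\g$ is perfect, it suffices to show that $\mf s=\g$.

Filter $H$ by putting $\mf s$ in degree $0$ and $\g$ in degree at most $1$. The associated graded algebra is $\Ua(\mf s\ltimes\g/\mf s)$, with $\g/\mf s$ abelian, and is a domain. Thus the resulting degree function $\delta$ satisfies
\[
\delta(hh')=\delta(h)+\delta(h'),\qquad\delta(h+h')\le\max(\delta(h),\delta(h')).
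\]
Since $C_1$ generates $Z$, we have $Z\subseteq\Ua(\mf s)$. So $\delta$ vanishes on $Z\setminus\{0\}$.

By Lemma~\ref{lem:growth}, the domain $U$ has subexponential growth. It therefore contains no free algebra on two generators, and so it is an Ore domain. Let $Q$ be its division ring of fractions. The corner ring $H$ is then prime Goldie, with quotient ring $eM_N(Q)e$. As $H$ is a domain, $e$ has rank one over $Q$.

Write $e=\mathbf a\mathbf b$, where $\mathbf a$ is a column over $Q$, $\mathbf b$ is a row, and $\mathbf b\mathbf a=1$. The map $h\mapsto\mathbf bh\mathbf a$ identifies the quotient ring of $H$ with $Q$. It is the identity on $Z$, and under this identification
\begin{equation}\label{eq:orders}
H\subseteq\sum_{i,j}\mathbf b_iU\mathbf a_j .
\end{equation}
Extend $\delta$ to $Q$ by $\delta(h^{-1}h')=\delta(h')-\delta(h)$. The two displayed properties of $\delta$ persist.

If $v\in L$ is nonzero and $v^{[p]}=0$, then $v^p\in Z\setminus\{0\}$, so $\delta(v)=0$. By Proposition~\ref{prop:reduction}(4), such elements generate $U$. Hence $\delta\le0$ on $U$, and \eqref{eq:orders} shows that $\delta$ is bounded on $H$. But any $x\in\g\setminus\mf s$ would satisfy $\delta(x^n)=n$ for all $n$. So $\mf s=\g$.
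\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{theo:modp}
Under Assumption~\ref{ass:modp}, the Lie algebra $\g$ is restricted and centerless. The center $Z$ is the symmetric algebra on the space of elements $\xi'(x)=x^p-x^{[p]}$, for $x\in\g$. There is a Lie algebra isomorphism $\psi:L\to\g$ such that
\[
\xi(v)\equiv\xi'(\psi(v))\pmod{Z_+^2}\qquad\text{for all }v\in L .
\]
\end{theorem}

\begin{proof}
By (F3), \eqref{eq:cotangent} and Proposition~\ref{prop:restricted}, there is a surjective map
\[
\psi:L\xrightarrow{\ \xi\ }Z_+/Z_+^2=C_1/\z^p\xrightarrow{\ \sigma\ }\g/\z .
\]
Both arrows reverse the sign of the bracket, so $\psi$ is a Lie algebra homomorphism. Since $\sigma^{-1}(\z)=\z\oplus\z^p$, its kernel is isomorphic to $\z$ as a vector space.

Suppose that $\z\ne0$. Then $\g/\z$ is a proper quotient of $L$, so its growth is $O(n^{d-1/2})$ by Proposition~\ref{prop:reduction}(3). The algebra $\overline H$ is a quotient of $\Ua(\g/\z)$. Lemmas~\ref{lem:growth}(1) and~\ref{lem:corner} now give
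\[
\log\dim\ua(L)(n)=O(n^\kappa),\qquad\kappa=\frac{2d-1}{2d+1}<\frac d{d+1}.
\]
On the other hand, Lemma~\ref{lem:growth}(2) and Proposition~\ref{prop:reduction}(1) give $\dim\ua(L)(cn^{d+1})\ge2^{n^d/c}$ for all $n$. These estimates are incompatible.

So $\z=0$, and both $\psi$ and $\sigma$ are isomorphisms. Each $(\ad x)^p$ is inner, so $\g$ is restricted, and $\xi'=\sigma^{-1}$. The space $C_1=\xi'(\g)$ generates $Z$, and it does so freely by the PBW theorem.
\end{proof}

\section{The isomorphism in characteristic zero}\label{sec:lift}

Let $\g$ now be a Lie algebra over $\kk$ whose category of representations is $\kk$-linearly equivalent to that of $\Vect(X)$. In this section, we apply Theorem~\ref{theo:modp} at many primes and assemble the resulting isomorphisms.

\subsection{Spreading out the equivalence}

Put $U_\kk=\Ua(\Vect(X))$. By Morita's theorem, we may identify $\Ua(\g)$ with $eM_N(U_\kk)e$ for a full idempotent $e$. By Lemma~\ref{lem:corner}, this algebra is generated by finitely many elements $y_1,\dots,y_s$, which we may take in $\g$. By the PBW theorem, they generate $\g$ as a Lie algebra.

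Write $\Ua(\g)_+=eM_N(I)e$ for an ideal $I$ of $U_\kk$. Then $U_\kk/I$ is Morita equivalent to $\kk$, so it is nonzero and finite-dimensional. Since $\Vect(X)$ is simple and infinite-dimensional, $I=(U_\kk)_+$. Thus the entries of the $y_j$ lie in the augmentation ideal.

Enlarge $R$ so that $e$ is a full idempotent of $M_N(\Ua(L_R))$, and put $H_R=eM_N(\Ua(L_R))e$. This is a projective $R$-module, and it is a finitely generated $R$-algebra by Lemma~\ref{lem:corner}. After enlarging $R$ again, we may assume that the $y_j$ lie in $H_R$ and generate it.

Let $\kk_0$ be the fraction field of $R$, and let $\g_0$ be the Lie algebra over $\kk_0$ generated by the $y_j$ in $H_R\otimes_R\kk_0$. Then $\g_0\otimes_{\kk_0}\kk=\g$. The map $\Ua(\g_0)\to H_R\otimes_R\kk_0$ is an isomorphism, because it becomes one over $\kk$.

Let $\iota:R\to\Zp$ be an \emph{injective} homomorphism, and let $\tilde\g$ be the Lie algebra over $\Zp$ generated by the $y_j$ in $H_R\otimes_R\Zp$. It is a submodule of a free $\Zp$-module, so it is free. The map
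\[
\Ua(\tilde\g)\to H_R\otimes_R\Zp
\]
is surjective. It is also injective: its source is torsion-free, and after inverting $p$ it is the base change of the preceding isomorphism along $\kk_0\to\mathbb Q_p$.

Hence Assumption~\ref{ass:modp} holds. Write $L_\iota$, $\g_\iota$ and $H_\iota=\Ua(\g_\iota)$ for the reductions modulo $p$. Theorem~\ref{theo:modp} provides an isomorphism $\psi_\iota:L_\iota\to\g_\iota$. We filter $\g_\iota$ and $H_\iota$ using the $y_j$.

\subsection{Bounds independent of the prime}

\begin{proposition}\label{prop:uniform}
There is a constant $c$ such that, for every $\iota$ with $p>c$,
\[
\psi_\iota(\Sigma)\subseteq\g_\iota(c)\qquad\text{and}\qquad\psi_\iota^{-1}(y_j)\in L_\iota(c)\quad\text{for all }j .
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:corner} over $R$, so its two inclusions hold modulo $p$ with the same constant for all $\iota$.

Let $v\in\Sigma$, and regard $z=\xi(v)$ as an element of $H_\iota$. By Proposition~\ref{prop:reduction}(1), $z\in H_\iota(c_0p)$ for a constant $c_0$. In particular, $z$ has degree at most $c_0p$ in $\Ua(\g_\iota)$. By Theorem~\ref{theo:modp}, we can write
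\[
z=z_1+\dots+z_{c_0},\qquad z_1=\xi'(\psi_\iota(v)),
\]
where $z_l$ is a homogeneous polynomial of degree $l$ in $\xi'(\g_\iota)$.

Let $\mu_i:H_\iota\to H_\iota^{\otimes i}\to H_\iota$ be the iterated coproduct followed by multiplication. The $y_j$ are primitive, so $\mu_i$ preserves each $H_\iota(n)$. The elements $\xi'(x)$ are primitive and central, so $\mu_i(z)=\sum_li^lz_l$. If $p>c_0$, the matrix $(i^l)_{1\le i,l\le c_0}$ is invertible over $\FF$. Therefore $z_1\in H_\iota(c_0p)$.

Write $\psi_\iota(v)=\sum_b\nu_bb$ in a basis adapted to the word filtration. Then $z_1\in\sum_b\nu_bb^p+\g_\iota$. The ordered monomials of weight at most $c_0p$ form a basis of $H_\iota(c_0p)$, so $p\wt b\le c_0p$ whenever $\nu_b\ne0$. Thus $\psi_\iota(v)\in\g_\iota(c_0)$, which is the first claim.

By Lemma~\ref{lem:growth}(1), Lemma~\ref{lem:corner} and Proposition~\ref{prop:reduction}(1), there is a constant $c_1$ with
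\[
\log\dim H_\iota(n)\le c_1n^{d/(d+1)}\qquad(n\geq 1).
\]
If $r=\dim\g_\iota(n)$, Lemma~\ref{lem:growth}(2) gives $r\log2\le c_1(nr)^{d/(d+1)}$. Hence $\dim\g_\iota(n)\le c_2n^d$ for a constant $c_2$.

Now put $y=\psi_\iota^{-1}(y_j)$. The isomorphism $\psi_\iota$ maps $\Sigma\cup\{y\}$ into $\g_\iota(c_0)$. So the Lie monomials of length at most $n$ in $\Sigma\cup\{y\}$ span a space of dimension at most $c_2c_0^dn^d$. The second claim follows from Proposition~\ref{prop:pole}.
\end{proof}

\subsection{Proof of the main theorem}

We use Cassels' embedding theorem \cite{Cassels}: given a finitely generated field of characteristic zero and finitely many nonzero elements of it, there are infinitely many primes $p$ for which the field embeds in $\mathbb Q_p$ so that these elements become units of $\Zp$.

\begin{theorem}\label{theo:main}
Let $X$ be a smooth affine variety of positive dimension over $\kk$. If $\g$ is a Lie algebra whose category of representations is $\kk$-linearly equivalent to that of $\Vect(X)$, then $\g\cong\Vect(X)$.
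\end{theorem}

\begin{proof}
Enumerate the nonzero elements $r_1,r_2,\dots$ of $R$. By Cassels' theorem, there are embeddings $\iota_n:R\to\mathbb Z_{p_n}$ with $p_n\to\infty$, such that $\iota_n(r_1),\dots,\iota_n(r_n)$ are units. Let $K$ be the ultraproduct of the fields $\mathbb F_{p_n}$ with respect to a nonprincipal ultrafilter. Then $R\to K$ is injective, so $K$ is an extension of $\kk_0$.

For a projective $R$-module $M$, the natural map from $M\otimes_RK$ to the ultraproduct of the spaces $M\otimes_R\mathbb F_{p_n}$ is injective. This is clear for free modules, and it passes to direct summands. Apply this to $L_R$ and $H_R$. It follows that the Lie algebra over $K$ generated by $\Sigma$ in the ultraproduct of the $L_{\iota_n}$ is $L_R\otimes_RK$. Likewise, the one generated by the $y_j$ in the ultraproduct of the $\g_{\iota_n}\subseteq H_{\iota_n}$ is $\g_0\otimes_{\kk_0}K$.

The maps $\psi_{\iota_n}$ define a $K$-linear isomorphism $\psi$ between these two ultraproducts. By Proposition~\ref{prop:uniform}, $\psi(\Sigma)$ lies in the $K$-span of finitely many Lie monomials in the $y_j$. Similarly, each $\psi^{-1}(y_j)$ lies in the $K$-span of finitely many Lie monomials in $\Sigma$. So $\psi$ restricts to an isomorphism
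\[
L_R\otimes_RK\cong\g_0\otimes_{\kk_0}K .
\]
Let $T\subseteq K$ be the $\kk_0$-algebra generated by the finitely many coefficients in these expressions. Then $\psi$ restricts further to an isomorphism $L_R\otimes_RT\cong\g_0\otimes_{\kk_0}T$. By the Nullstellensatz, there is a $\kk_0$-algebra homomorphism $T\to\kk$. Base change along it gives $\Vect(X)\cong\g$.
\end{proof}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) in Theorem~\ref{theo:intro} are clear, so that theorem is proved. Corollary~\ref{cor:intro} follows because two normal affine varieties over $\kk$ with isomorphic Lie algebras of vector fields are isomorphic \cite{Siebert}.

\section{Further questions}\label{sec:questions}

The last step of the proof specializes an isomorphism defined over an extension field, and so it cannot distinguish between forms of a Lie algebra.

\begin{question}
Does Theorem~\ref{theo:intro} hold over every field of characteristic zero?
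\end{question}

We also used that $\Vect(X)$ stays perfect and centerless modulo $p$. This fails for other natural Lie algebras. For example, in a Poisson algebra all $p$-th powers become central.

\begin{question}
Are the Lie algebras of Hamiltonian and of divergence-free vector fields on smooth affine varieties determined by their enveloping algebras?
\end{question}

\end{document}
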